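\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\tp}{^{\top}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\parskip 5pt

\title{General solution, global Cauchy problem and geometry\\ of the Kairat-II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express every solution of the Kairat-II equation through a Fredholm determinant built from its initial and boundary values, and we use this formula to solve the Cauchy problem on the line. Every smooth initial profile, with no condition at infinity, has a solution on the whole plane which increases in time from $-\infty$ to $+\infty$ at each point. In a natural class, this solution is unique up to a change of time exactly when the initial Lax operator is essentially self-adjoint, and it then depends continuously on the data. For bounded profiles it is unique, in the same sense, among all solutions that are nondecreasing in time. The evolution is determined by the canonical system whose Weyl function is that of the Lax operator composed with $z\mapsto-1/z$. Global motions of plane curves and global solutions of the Kairat-I equation follow.

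{\bf Key words}: Kairat-II equation, Kairat-I equation, negative KdV flow, Lax pair, tau function, Cauchy problem, Weyl function, canonical system, motion of curves.
\end{abstract}

\section{Introduction}

A Lax pair often yields special solutions of a nonlinear equation long before it yields a theory of the Cauchy problem. An example is the Kairat-II equation (K-IIE)
\begin{equation}
u_{xt}-2u_tu_{xx}-4u_xu_{xt}+u_{xxxt}=0. \label{K2}
\end{equation}
Myrzakulova, Manukure, Myrzakulov and Nugmanova \cite{MMMN} linked it, by a motion of curves and by a gauge transformation, to a spin system called the Kairat-I equation. They also found its elliptic, soliton and rational travelling waves. Subsequent work on the Kairat equations has mainly added further explicit families (see, e.g., \cite{WAE}).

The K-IIE has an older history under other names. The substitution $u=w+(x+t)/2$ gives the shallow water equation of Ablowitz, Kaup, Newell and Segur \cite{AKNS},
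\begin{equation}
w_{xxxt}-4w_xw_{xt}-2w_tw_{xx}-w_{xt}-w_{xx}=0. \label{sww}
\end{equation}
This is the first negative flow of the KdV hierarchy, and it is closely related to the associated Camassa--Holm equation \cite{Schiff,Hone}. For this flow there are $N$-soliton solutions \cite{HS}, finite-gap solutions \cite{Chen}, loop group solutions with possible singularities \cite{Schiff}, and inverse spectral schemes for decaying and periodic data \cite{AKNS,UBI,UH}.

The closest well-posedness result known to us is that of Killip and Vi\c san \cite{KV}. In a moving frame, their $H_\kappa$ flow is (\ref{K2}) with $u_t$ proportional to the diagonal Green's function of
\begin{equation}
L=-\partial_x^2+u_x-\tfrac14
\end{equation}
at energy $0$. They solve it globally when the potential is a small $H^{-1}$ perturbation of a positive constant, so that $0$ lies below the spectrum. This definition breaks down when the spectrum reaches $0$, and for that reason the energy is moved off the real axis in \cite{KMV}. For the K-IIE, however, $0$ lies inside the continuous spectrum as soon as $u_x$ decays.

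In this paper we solve the Cauchy problem with no assumption on the spectrum, the size or the growth of the data. Equation (\ref{K2}) is invariant under changes of time $t\to\sigma(t)$, so a solution can be unique only up to such a change. It also has all functions of $x$ alone as solutions. We therefore look for \emph{complete} solutions, by which we mean solutions on $\R^2$ with
\begin{equation}
u(x,t)\to\pm\infty\quad\text{as }t\to\pm\infty,\quad\text{for every }x. \label{complete}
\end{equation}
We call a solution \emph{causal} if
\begin{equation}
u_t\ge0,\qquad 2u_tu_{xxt}-u_{xt}^2+(1-4u_x)u_t^2\ge0. \label{causal}
\end{equation}
The second expression is independent of $x$. We shall see that (\ref{causal}) holds whenever $u_x,u_{xt},u_{xxt}\to0$ and $u_t\to c>0$ at one end of the line. Our results are the following.
\begin{itemize}
\item Every solution on a rectangle equals $u(x,0)-2\partial_x\ln\tau$ for an explicit Fredholm determinant $\tau$. A solution with given data exists if and only if $\tau$ has no zeros (Theorem \ref{general}).
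\item Every $u_0\in C^\infty(\R)$ is the initial value of a complete causal solution. We classify all such solutions. Uniqueness up to a change of time holds if and only if $-\partial_x^2+u_0'$ is essentially self-adjoint, and then the problem is well posed (Theorem \ref{main}).
\item If this operator is essentially self-adjoint and has spectrum below $1/4$, the condition $u_t\ge0$ alone gives uniqueness. This covers all bounded $u_0$ (Theorem \ref{monotone}).
\end{itemize}
The solutions of \cite{KV}, and the localized solutions of (\ref{sww}), make the second expression in (\ref{causal}) negative. They are covered by the first result, while the other two concern the complementary regime.

Several of our tools are classical. We use the Gelfand--Levitan equation in Dyson's determinant form \cite{Dyson}. The reconstruction of a solution from two characteristics goes back to Krichever's work on the chiral field and sine-Gordon equations \cite{Krichever}. The M\"obius evolution of Weyl functions in Goursat problems was developed by Sakhnovich \cite{Sakhnovich}. Weyl functions have been used to construct flows with nondecaying data for the positive KdV hierarchy \cite{Kotani,KKZ}, where positivity of a tau function is also central, and for the Camassa--Holm equation \cite{EK}. Those constructions need conditions at infinity. The new point here is that the time part of the Lax pair is a canonical system with spectral parameter $-1/z$, and that the absence of singularities forces it to have the same Weyl function as the space part.

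Section 2 rewrites the K-IIE as an evolution equation, and Section 3 gives its general solution. Causal solutions are studied in Section 4, and the Cauchy problem is solved in Section 5. Section 6 treats integrals of motion and monotone solutions. Curves and the Kairat-I equation appear in Section 7, and examples in Section 8. Section 9 concludes.

\section{The Kairat-II equation}

Put $q=u_x-\frac14$, $p=u_t$, $L(t)=-\partial_x^2+q(\cdot,t)$ and $L_0=L(0)$. The K-IIE becomes
\begin{equation}
p_{xxx}=4qp_x+2q_xp. \label{pq}
\end{equation}
Let $I,I'$ be intervals containing $0$. A \emph{solution} on $I\times I'$ is a real function $u(x,t)=u_0(x)+\int_0^tp(x,s)\,ds$ with the following properties: $u_0\in C^\infty(I)$; $p$ is measurable and smooth in $x$; each $\partial_x^jp$ is bounded on compact sets; and (\ref{pq}) holds on $I$ for almost every $t$. This class contains all smooth solutions. Relations involving $t$-derivatives are understood for almost every $t$. A \emph{change of time} is a nondecreasing locally Lipschitz function $\sigma$ with $\sigma(0)=0$.

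\subsection{The boundary matrix}

We write $\mathbf 1$ for the unit matrix, $\sigma_3=\operatorname{diag}(1,-1)$, and
\begin{gather}
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
U_0=\begin{pmatrix}0&1\\q&0\end{pmatrix},\\
N=\begin{pmatrix}1&0\\u/2&1\end{pmatrix},\quad
\Pi=\frac14\begin{pmatrix}2p&p_x\\p_x&p_{xx}-2qp\end{pmatrix}.
\end{gather}
Comparison of entries shows that (\ref{pq}) is equivalent to
\begin{equation}
\Pi_x=U_0\Pi+\Pi U_0\tp. \label{Pix}
\end{equation}
Let $g_x=U_0g$, $g(0,t)=N(0,t)$. Then $\det g=1$, and the rows of $g$ are $\gamma\tp$ and $\gamma_x\tp$, where
\begin{equation}
L(t)\gamma=0,\qquad \gamma(0,t)=(1,0)\tp,\qquad \gamma_x(0,t)=(u(0,t)/2,\,1)\tp. \label{gamma}
\end{equation}

\begin{lemma}\label{evol}
A function $u$ of the above regularity is a solution if and only if
\begin{equation}
u_t=2\gamma\tp P(t)\gamma \label{ev}
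\end{equation}
for a locally bounded, measurable, real symmetric matrix $P(t)$. In this case $\Pi=gPg\tp$. There is at most one solution on $I\times I'$ with given data $(u_0,P)$.
\end{lemma}

\begin{proof}
Equation (\ref{Pix}) says that $P=g^{-1}\Pi(g^{-1})\tp$ is independent of $x$, and the first entry of $\Pi=gPg\tp$ is (\ref{ev}). Conversely, differentiating (\ref{ev}) twice in $x$ gives $\Pi=gPg\tp$, and hence (\ref{Pix}). For a compact interval $I_0\ni0$, the map $u(\cdot,t)\mapsto\gamma(\cdot,t)$ is Lipschitz from bounded subsets of $C^1(I_0)$ to $C^1(I_0)$. Uniqueness follows from (\ref{ev}) by Gronwall's inequality.
\end{proof}

We call $P=N^{-1}\Pi(N^{-1})\tp|_{x=0}$ the \emph{boundary matrix}. Any other point $x=a$ may serve as the base point, and it gives a boundary matrix $P^{(a)}$. The matrices $P$, $P^{(a)}$ and $\Pi$ are congruent and have the same determinant. The second expression in (\ref{causal}) is $16\det\Pi$. At a given time either $p\equiv0$, and then $\Pi=0$, or $p\ne0$ at some point. Therefore
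\begin{equation}
u\text{ is causal}\iff \Pi\ge0\iff P\ge0 .
\end{equation}
It is enough to know that $\Pi\ge0$ at one point $x$ for each $t$, which proves the assertion after (\ref{causal}).

We say that $P$, or the corresponding solution, is \emph{normalized} if $P\ge0$ and $\tr P=1$. The reflection
\begin{equation}
u(x,t)\to-u(-x,-t),\qquad P(t)\to\sigma_3P(-t)\sigma_3 \label{refl}
\end{equation}
preserves solutions, causality and normalization. It reduces statements for $t\le0$ to statements for $t\ge0$.

\subsection{Lax representation}

With $z=\lambda-\frac14$, the Lax pair of \cite{MMMN} can be written as
\begin{equation}
\Phi_x=U\Phi,\quad \Phi_t=V\Phi,\qquad U=U_0-zE,\quad V=\tfrac12pE+z^{-1}\Pi J. \label{lax}
\end{equation}
The relation $U_t-V_x+[U,V]=0$ follows from $(\Pi J)_x=[U_0,\Pi J]$, $[U_0,E]=\sigma_3$ and $[E,\Pi J]=\frac12(p_xE+p\sigma_3)$. We fix $\Phi$ by $\Phi(0,0,z)=N(0,0)$. Since $N_t=\frac12pEN$ and $N\tp JN=J$, we have
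\begin{equation}
\Phi(0,t,z)=N(0,t)T(t,z),\qquad T_t=z^{-1}PJT,\quad T(0,z)=\mathbf 1. \label{T}
\end{equation}
Lipschitz regularity in $t$ is sufficient here. Indeed, if $\Phi$ is defined by (\ref{T}) and the $x$-equation, then $\Phi_t-V\Phi$ solves the $x$-equation and vanishes at $x=0$.

\section{General solution}

Let $u_0\in C^\infty(I)$ be real, and let $P$ be any locally bounded, measurable, real symmetric matrix function on $I'$. Let $\gamma_0$ solve (\ref{gamma}) at $t=0$, and put $\alpha=\gamma_0(0)$, $\beta=\gamma_0'(0)$. Then
\begin{equation}
\beta\alpha\tp-\alpha\beta\tp=J. \label{ab}
\end{equation}
The Volterra operator
\[
(\cV f)(x)=\int_0^x\det\big(\gamma_0(x),\gamma_0(y)\big)f(y)\,dy
\]
solves $L_0\cV f=f$ with zero Cauchy data at $x=0$. Operators in $x$ act on vectors componentwise. Define
\begin{gather}
Y_0=\mathbf 1,\qquad Y_{j+1}(t)=\int_0^tJP(s)Y_j(s)\,ds,\qquad
k(x,t)=\sum_{j\ge0}Y_j(t)(\cV^j\gamma_0)(x), \label{k}\\
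F(x,y,t)=\int_0^tk(x,s)\tp P(s)k(y,s)\,ds, \label{F}\\
\tau(x,t)=1+\sum_{n\ge1}\frac{(-1)^n}{n!}\int_0^x\!\!\cdots\!\int_0^x\det\big[F(y_i,y_j,t)\big]_{i,j=1}^n\,dy_1\cdots dy_n. \label{tau}
\end{gather}
On compact sets $\|Y_j(t)\|\le C^j/j!$, and $\cV$ is bounded on each $C^r(I_0)$. Hence (\ref{k}) converges locally uniformly with all $x$-derivatives. The kernel $F$ is symmetric in $x,y$. The function $\tau$ is the determinant of $1-F$ on $L^2(0,x)$ for $x>0$, and of $1+F$ on $L^2(x,0)$ for $x<0$.

\begin{theorem}\label{general}
A solution of the K-IIE with data $(u_0,P)$ exists on $I\times I'$ if and only if $\tau$ has no zeros there. It is given by
\begin{equation}
u(x,t)=u_0(x)-2\partial_x\ln\tau(x,t). \label{sol}
\end{equation}
Every solution on $I\times I'$ has this form.
\end{theorem}

\begin{proof}
We suppress the argument $t$. Put $h(x)=\int_0^tP(s)k(x,s)\,ds$. From (\ref{k}) we have $k_t=JP\cV k$, so that
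\begin{equation}
L_0k=Jh,\quad k(0)=\alpha,\quad k_x(0)=\beta,\quad F(x,0)=h(x)\tp\alpha,\quad F_y(x,0)=h(x)\tp\beta. \label{kh}
\end{equation}
Since $h_t=Pk$ and $J\tp=-J$, it follows that
\begin{equation}
(L_{0,x}-L_{0,y})F(x,y)=-\int_0^t\partial_s\big[h(x)\tp Jh(y)\big]ds=-h(x)\tp Jh(y). \label{comm}
\end{equation}

Suppose that $\tau\ne0$ on $I\times I'$. By Fredholm theory, the Gelfand--Levitan equation
\begin{equation}
K(x,y)=F(x,y)+\int_0^xK(x,r)F(r,y)\,dr \label{GL}
\end{equation}
has a unique solution. It is smooth in $x,y$, locally Lipschitz in $t$ together with these derivatives, and satisfies $K(x,x)=-\partial_x\ln\tau$. Put
\[
u=u_0+2K(x,x),\qquad (\cK f)(x)=f(x)+\int_0^xK(x,r)f(r)\,dr,\qquad \theta=\cK h .
\]
Let $L$ be the operator associated with this $u$, and let $D=(L_x-L_{0,y})K$. Equation (\ref{GL}) reads $K(\cdot,y)=\cK F(\cdot,y)$, so $K(x,0)=\theta\tp\alpha$ and $K_y(x,0)=\theta\tp\beta$. For a smooth scalar function $f$, two integrations by parts give
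\begin{equation}
L\cK f=\cK L_0f+\int_0^xD(x,r)f(r)\,dr+\theta\tp\big(\beta f(0)-\alpha f'(0)\big). \label{inter}
\end{equation}
The terms at $r=x$ have cancelled because $u_x-u_0'=2\frac{d}{dx}K(x,x)$.

Take $f=F(\cdot,y)$. By (\ref{comm}), $\cK L_0f=L_{0,y}K-\theta\tp Jh(y)$. By (\ref{kh}) and (\ref{ab}), the last term of (\ref{inter}) is $\theta\tp Jh(y)$. Thus
\[
D(x,y)=\int_0^xD(x,r)F(r,y)\,dr,
\]
and $D=0$ because $\tau\neq0$.

Next apply (\ref{inter}) to the components of $k$. We get
\[
L\cK k=J\theta+(\alpha\beta\tp-\beta\alpha\tp)\theta=0 .
\]
The Cauchy data of $\cK k$ at $0$ are $\alpha$ and $\beta+K(0,0)\alpha$. These are the data in (\ref{gamma}), so $\cK k=\gamma$.

Differentiating (\ref{GL}) in $t$ gives
\[
K_t(x,y)-\int_0^xK_t(x,r)F(r,y)\,dr=\gamma(x)\tp Pk(y).
\]
Apply $\cK$ in the variable $y$ and set $y=x$. By (\ref{GL}) and the symmetry of $F$, the left side becomes $K_t(x,x)$. Hence $u_t=2\gamma\tp P\gamma$. Since $K=0$ at $t=0$, Lemma \ref{evol} shows that $u$ is the solution with data $(u_0,P)$.

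Conversely, let $u$ be any solution and $(u_0,P)$ its data. Fix a compact interval $I_0\subset I$ containing $0$. Since $\tau(\cdot,0)=1$, there is a maximal interval of times around $0$ during which $\tau\ne0$ on $I_0$. It is open in $I'$. On it, uniqueness and $\tau(0,t)=1$ give
\[
\tau(x,t)=\exp\Big(-\frac12\int_0^x\big(u(y,t)-u_0(y)\big)dy\Big).
\]
By continuity this identity persists at endpoints lying in $I'$. The interval is therefore also closed, and it equals $I'$.
\end{proof}

\begin{lemma}\label{cont}
Let $u_0^n\to u_0$ locally uniformly with all derivatives, and let $P_n\to P$ weak-$*$ in $L^\infty$. Then $F_n\to F$ locally uniformly with all derivatives in $x,y$, and $T_n(t,z)\to T(t,z)$ for all $t$ and $z\neq0$.
\end{lemma}

\begin{proof}
By induction on $j$, each $Y_j^n$ converges to $Y_j$. Indeed, weak-$*$ convergence against a uniformly convergent factor gives pointwise convergence of the integral, and the common Lipschitz bound makes it locally uniform. The bound $C^j/j!$ lets us pass to the limit in (\ref{k}) and in $T=J^{-1}\big(\sum_jz^{-j}Y_j\big)J$. The same reasoning applies to (\ref{F}) and its derivatives.
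\end{proof}

\section{Causal solutions}

Let $P\ge0$. For $t\ge0$ the kernel (\ref{F}) defines a nonnegative operator on every bounded interval, and this operator is nondecreasing in $t$. Let $\nu(a,t)$ be its norm on $L^2(0,a)$.

\begin{lemma}\label{pos}
Let $u_0\in C^\infty(\R)$, and let $P\ge0$ be bounded on $[0,b]$.
\begin{enumerate}
\item[(a)] The solution with data $(u_0,P)$ exists on $(-\infty,0]\times[0,b]$. It exists on $[0,a]\times[0,b]$ if and only if $\nu(a,b)<1$.
\item[(b)] If $\nu(a,b)\le1$ for every $a>0$, then it exists on $\R\times[0,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x\le0$ we have $\tau=\det(1+F)\ge1$. For $x>0$, the number $\nu(x,t)$ is the largest eigenvalue of $F$. It is continuous, nondecreasing in both variables and zero at $t=0$. So $\tau$ has no zeros on $[0,a]\times[0,b]$ exactly when $\nu(a,b)<1$. Now apply Theorem \ref{general}.

(b) We must exclude $\nu(a,b)=1$. In that case the space $\mathcal N=\ker(1-F)\subset L^2(0,a)$, taken at $t=b$, is nonzero and finite-dimensional. Extend $f\in\mathcal N$ by zero. On every $L^2(0,a')$ with $a'>a$ we have $1-F\ge0$ and $\langle(1-F)f,f\rangle=0$. Consequently
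\[
f(x)=\int_0^aF(x,y)f(y)\,dy\qquad\text{for all }x\ge0 .
\]
So $f$ is smooth on $[0,\infty)$ and vanishes on $[a,\infty)$. With $w=\int_0^ahf\,dy$, formula (\ref{kh}) gives $f(0)=\alpha\tp w$ and $f'(0)=\beta\tp w$. We apply $L_0$, use (\ref{comm}) and integrate by parts:
\[
L_0f(x)=\int_0^aF(x,y)L_0f(y)\,dy+h(x)\tp\big(\beta\alpha\tp-\alpha\beta\tp-J\big)w .
\]
The last term is zero by (\ref{ab}). Thus $L_0$ maps $\mathcal N$ into itself and has an eigenvector there. This eigenvector is a nonzero solution of a linear ordinary differential equation which vanishes on $[a,\infty)$, a contradiction.
\end{proof}

\begin{lemma}\label{time}
Let $u$ be a causal solution on $I\times I'$ with $\min I'=0$, and put $\sigma(t)=\int_0^t\tr P\,ds$. Then $u(x,t)=\tilde u(x,\sigma(t))$, where $\tilde u$ is a normalized solution on $I\times\sigma(I')$. If $I=\R$ and $b=\sup\sigma$ is finite, then $\tilde u$ extends to a solution on $\R\times[0,b]$.
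\end{lemma}

\begin{proof}
Since $\|P\|\le\tr P$, we can write $\int_0^tP\,ds=M(\sigma(t))$ with $M$ Lipschitz and nondecreasing and $\tr M(s)=s$. The matrix $\tilde P=M'$ is normalized, and $P=(\tilde P\circ\sigma)\sigma'$. By substitution in the integrals, $Y_j$, $T$, $F$ and $\tau$ are the compositions with $\sigma$ of the corresponding objects for $\tilde P$. The first claim follows from Theorem \ref{general}. For the second, $\tilde\nu(a,s)<1$ for all $a$ and all $s<b$. Hence $\tilde\nu(a,b)\le1$, and Lemma \ref{pos}(b) applies.
\end{proof}

\section{Global solutions of the Cauchy problem}

\subsection{Weyl functions in space and in time}

Let $\HH$ be the open upper half-plane and $\overline\HH$ its closure in the Riemann sphere. For $v\in\mathbb C^2\setminus\{0\}$ put $[v]=v_2/v_1$, and let invertible matrices act by $A\cdot[v]=[Av]$. Given a solution $u$ and $z\in\HH$, set
\[
\phi=\Phi(x,t,z)v,\qquad \cE(x,t)=\im(\bar\phi_1\phi_2)=\tfrac i2\phi^*J\phi .
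\]
Then $\cE\ge0$ means $[\phi]\in\overline\HH$. Real unimodular matrices, such as $N$, preserve the form $\phi^*J\phi$. From (\ref{lax}) we obtain
\begin{equation}
\cE_x=-\im z\,|\phi_1|^2,\qquad \cE_t=-\frac{\im z}{|z|^2}\,(J\phi)^*\Pi\,(J\phi). \label{energy}
\end{equation}
Thus, for a causal solution, $\cE$ is nonincreasing in both variables.

The matrix $X(x,z)=\Phi(x,0,z)$ depends only on $u_0$, and $T$ depends only on $P$. For $P\geq0$ they define two decreasing families of compact Weyl discs,
\[
\mathcal D_a(z)=X(a,z)^{-1}\cdot\overline\HH,\qquad \Delta_b(z)=T(b,z)^{-1}\cdot\overline\HH,\qquad a,b\ge0 .
\]
Let $\cW_+$ be the set of holomorphic maps $m:\HH\to\overline\HH$ with $m(z)\in\mathcal D_a(z)$ for all $a$ and $z$. Let $\cW_-$ be the same set for the profile $-u_0(-x)$. We use two classical theorems.

\emph{Weyl's alternative} \cite[Ch.~9]{Teschl}. If $L_0$ is in the limit point case at $+\infty$, the discs $\mathcal D_a(z)$ shrink to a point, and $\cW_+$ consists of one function. In the limit circle case $\cW_+$ is infinite, since each self-adjoint boundary condition at $+\infty$ contributes its own Weyl function. The operator $L_0$ is essentially self-adjoint on $C_c^\infty(\R)$ if and only if both ends are in the limit point case.

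\emph{De Branges' theorem} \cite{dB}, \cite[Chs.~3 and 5]{Remling}. If $P\ge0$ and $\int_0^\infty\tr P\,dt=\infty$, the discs $\Delta_b(z)$ shrink to a point $m_P(z)$. The map $P\mapsto m_P$ is a bijection from the normalized matrix functions on $[0,\infty)$, taken modulo null sets, onto the holomorphic maps $\HH\to\overline\HH$.

To match the usual form of this theorem, let $v(t)=T(t,z)v$ and $y=(v_2(t),v_1(t))\tp$. Then (\ref{T}) becomes the canonical system
\[
Jy'=-\zeta Hy,\qquad H=\sigma_3P\sigma_3,\qquad \zeta=-1/z,
\]
whose Weyl function is $m_H(\zeta)=m_P(-1/\zeta)$.

\subsection{Existence and uniqueness}

\begin{theorem}\label{main}
Let $u_0$ be any real function in $C^\infty(\R)$.
\begin{enumerate}
\item[(i)] For normalized $P$, the solution with data $(u_0,P)$ exists on $\R\times[0,\infty)$ if and only if $m_P\in\cW_+$. Hence the normalized solutions on $\R^2$ with initial value $u_0$ are in bijection with $\cW_+\times\cW_-$. There is always at least one. There is exactly one if and only if $L_0$ is essentially self-adjoint.
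\item[(ii)] Each of these solutions is complete in the sense of (\ref{complete}).
\item[(iii)] Every causal solution on a strip $\R\times I'$ with initial value $u_0$ is obtained from one of them by a change of time.
\item[(iv)] Suppose that $L_0$ is essentially self-adjoint and that $u_0^n\to u_0$ locally uniformly with all derivatives. Then any normalized solutions on $\R^2$ with initial values $u^n_0$ converge to the one with initial value $u_0$, locally uniformly with all $x$-derivatives.
\end{enumerate}
\end{theorem}

\begin{proof}
Solutions for $t\geq0$ and $t\leq0$ with the same initial value join to a solution. By (\ref{refl}) it is therefore enough to consider $t\ge0$.

\emph{Necessity in (i).} Fix $z\in\HH$ and $a,b>0$, and choose $v\neq0$ with $\Phi(a,b,z)v$ real. Then $\cE(a,b)=0$, and (\ref{energy}) gives $\cE(a,0)\ge0$ and $\cE(0,b)\ge0$. So $\mathcal D_a(z)$ meets $\Delta_b(z)$. Letting $b\to\infty$, we find $m_P(z)\in\mathcal D_a(z)$.

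\emph{Sufficiency in (i).} Let $m=m_P\in\cW_+$ and fix $a>0$. We shall approximate $P$ by solving the equation from the line $x=a$ towards the left, where no singularity can occur.

Put $Z(z)=N(a,0)^{-1}X(a,z)$. The map $Z\cdot m$ is holomorphic with values in $\overline\HH$, so it equals $m_R$ for a normalized $R$. Let $R_n=R$ on $[0,n]$ and $R_n=\frac12\mathbf 1$ on $(n,\infty)$. The point $m_{R_n}(z)$ lies in the disc $\Delta_n(z)$ of $R$, and so $m_{R_n}(z)\to Z(z)\cdot m(z)$.

By Lemma \ref{pos}(a) with base point $a$, there is a causal solution $u^n$ on $(-\infty,a]\times[0,\infty)$ with initial value $u_0$ and $P^{(a)}=R_n$. Let $P_n\ge0$ be its boundary matrix at $x=0$. For $t>n$ we have $\det P_n=\det R_n=\frac14$, hence $\tr P_n\ge1$. In particular $\int_0^\infty\tr P_n\,dt=\infty$.

Choose $v$ with $Z(z)\cdot[v]=m_{R_n}(z)$, and form $\cE$ for $u^n$. Formula (\ref{T}) at the base point $a$ reads
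\[
\Phi^n(a,t,z)=N^n(a,t)\,T_{R_n}(t,z)\,Z(z).
\]
Thus $\cE(a,t)\ge0$ for all $t\ge0$. By (\ref{energy}), also $\cE(0,t)\ge0$ for all $t\geq0$, which means that $[v]=m_{P_n}(z)$. Therefore
\begin{equation}
m_{P_n}(z)=Z(z)^{-1}\cdot m_{R_n}(z)\to m(z). \label{mconv}
\end{equation}
By Lemma \ref{time} we may assume that $P_n$ is normalized. This changes neither $m_{P_n}$ nor the time interval $[0,\infty)$. Lemma \ref{pos}(a) then gives $\nu_n(a,b)<1$ for every $b$.

A subsequence of $P_n$ converges weak-$*$ to a normalized $P_\infty$. By Lemma \ref{cont} and (\ref{mconv}), the inclusions $T_n(b,z)\cdot m_{P_n}(z)\in\overline\HH$ pass to the limit. They give $m_{P_\infty}=m$, so $P_\infty=P$ by de Branges' theorem. Lemma \ref{cont} now yields $\nu(a,b)\le1$. Since $a$ and $b$ were arbitrary, the solution exists by Lemma \ref{pos}(b). The remaining claims in (i) follow from the two theorems quoted above.

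\emph{Proof of (ii).} Let $z=i\eta$, $\eta\geq1$, and $m=m_P(z)$. By (i), $\cE(x,0)\geq0$ for all $x\geq0$ when $[v]=m$. Since $\cE(x,0)$ is strictly decreasing, $m\in\HH$. The first component $\psi$ of $X(x,z)(1,m)\tp$ satisfies
\[
\eta\int_0^\infty|\psi|^2dx\le\im m=\im\psi'(0).
\]
In the variable $\eta^{1/2}x\in[0,1]$, the equation $L_0\psi=i\eta\psi$ has coefficients bounded uniformly in $\eta$. Hence $|\psi'(0)|^2\le C\eta^{3/2}\int_0^{\eta^{-1/2}}|\psi|^2dx$. Together these estimates give
\begin{equation}
\im m_P(i\eta)\le C\eta^{1/2}. \label{sqrt}
\end{equation}

We have $u(0,t)-u_0(0)=2\int_0^tP_{11}ds$. Suppose that $c=\int_0^\infty P_{11}ds$ is finite. Put $v(t)=T(t,z)(1,m)\tp$ and $\chi=Jv=(-v_2,v_1)\tp$. Then $v'=z^{-1}P\chi$, and (\ref{energy}) gives $\int_0^\infty\chi^*P\chi\,dt\le\eta\im m$. By the Cauchy--Schwarz inequality and (\ref{sqrt}), for a sufficiently large $\eta$,
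\[
|v_1(t)-1|\le(c\,\im m/\eta)^{1/2}\le\tfrac12\qquad\text{for all }t\geq0 .
\]
So $(v_2/v_1)'=\chi\tp P\chi/(zv_1^2)$ is integrable, and $v_2/v_1$ is bounded. The identity
\[
(0,1)\tp=\chi/v_1+(v_2/v_1)(1,0)\tp
\]
then shows that $\int_0^\infty P_{22}\,dt<\infty$. This contradicts $\tr P=1$. Hence $u(0,t)\to\infty$.

Now take any $a\in\R$. If $\int_0^\infty\tr P^{(a)}dt$ were finite, Lemma \ref{time} at the base point $a$ would show that $u(0,t)$ is bounded for $t\geq0$. So this integral is infinite. After a change of time, the preceding argument applies at the base point $a$ and gives $u(a,t)\to\infty$.

\emph{Proof of (iii).} By Lemma \ref{time}, the solution is a time change of a normalized solution $\tilde u$ on $\R\times[0,\infty)$ or on $\R\times[0,b]$. In the second case we continue $\tilde u$ by applying (i) to the smooth profile $\tilde u(\cdot,b)$. The result is normalized, because $P(t)$ depends only on $u(\cdot,t)$ and $u_t(\cdot,t)$.

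\emph{Proof of (iv).} Every subsequence of the boundary matrices $P_n$ has a further subsequence with a normalized weak-$*$ limit $P$. By Lemmas \ref{cont} and \ref{pos}, the solution with data $(u_0,P)$ exists on $\R\times[0,\infty)$. By (i) it is the unique normalized solution. Its tau function is positive, so convergence of the kernels $F_n$ with all derivatives implies convergence in (\ref{sol}).
\end{proof}

In the limit point case, the solution for $t\geq0$ is thus found in three steps. One computes the Weyl function $m$ of $L_0$ on the right half-line, takes the Hamiltonian $H$ of $m(-1/\zeta)$, and inserts $P=\sigma_3H\sigma_3$ into (\ref{k})--(\ref{sol}).

Essential self-adjointness holds, for example, if $u_0'(x)\ge-C(1+x^2)$, and it fails for $u_0=-x^5$. Distinct normalized solutions are never time changes of one another, since $\tr P=1$ forces $\sigma'=1$.

The Lipschitz regularity of normalized solutions in time cannot be improved. To see this, take any normalized $P$ on $[0,b]$ and any smooth profile at time $b$. The reflected form of Lemma \ref{pos}(a) gives a solution on $[0,\infty)\times[0,b]$. Extend its value at $t=0$ smoothly to $x<0$ and apply Lemma \ref{pos}(a) again. We obtain a solution on $\R\times[0,b]$ with smooth initial value and the prescribed, merely measurable, boundary matrix.

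\section{Integrals of motion and monotone solutions}

For data without decay, the usual conserved integrals diverge. The spectrum of the Lax operator takes their place.

\begin{proposition}\label{iso}
Let $u$ be a causal solution on $\R\times[0,b]$, and let $L(0)$ and $L(b)$ be essentially self-adjoint. Then their spectra coincide in $\R\setminus\{0\}$.
\end{proposition}

\begin{proof}
Let $z\in\HH$ and $t\in\{0,b\}$. Write the Weyl solutions at $\pm\infty$ as $\Phi(\cdot,t,z)v_\pm(t)$. Up to a factor, they are characterized by $\pm\cE(x,t)\ge0$ for all $x$. Since $\cE$ is nonincreasing in $t$, the vector $v_+(b)$ can serve as $v_+(0)$, and $v_-(0)$ can serve as $v_-(b)$. So we may use the same vectors $v_\pm$ at both times.

With $w_\pm=\Phi(0,t,z)v_\pm$, the Weyl matrix of $L(t)$ is
\[
\mathcal M(t,z)=\frac{w_+w_-\tp+w_-w_+\tp}{2\det(w_+,w_-)} .
\]
Hence $\mathcal M(b,z)=C(z)\mathcal M(0,z)C(z)\tp$, where $C(z)=N(0,b)T(b,z)N(0,0)^{-1}$. This matrix is unimodular, analytic for $z\ne0$ and real for real $z$. The spectrum of $L(t)$ is the support of the measure of $\mathcal M(t,\cdot)$ \cite[Ch.~9]{Teschl}. Its complement in $\R$ is therefore the set across which $\mathcal M$ continues analytically with real values. Away from $0$, this set is the same at both times.
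\end{proof}

\begin{theorem}\label{monotone}
Suppose that $L_0$ is essentially self-adjoint and has some negative spectrum. This holds, in particular, for every bounded $u_0\in C^\infty(\R)$. Let $u^*$ be the complete solution given by Theorem \ref{main}. Then every solution on a strip $\R\times I'$ with initial value $u_0$ and $u_t\ge0$ has the form $u^*(x,\sigma(t))$ for a change of time $\sigma$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}(iii) we need only show that $u$ is causal. Let $\mathcal O$ be the set of $t\in I'$ for which $\langle L(t)f,f\rangle<0$ for some $f\in C_c^\infty(\R)$. It is open in $I'$ and contains $0$.

Let $t\in\mathcal O$. By Jacobi's criterion, some nontrivial real solution of $L(t)\psi=0$ has two zeros. Since $\det(\gamma,\gamma_x)=1$, the vector $\gamma$ rotates strictly monotonically, and between these zeros it turns through at least $\pi$. So $u_t=2\gamma\tp P\gamma\ge0$ forces $P(t)\ge0$.

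It remains to prove that $\mathcal O=I'$. Otherwise, after the reflection (\ref{refl}) if necessary, there is a first $b>0$ in $I'\setminus\mathcal O$. Then $u$ is causal on $\R\times[0,b]$ and $L(b)\ge0$ on $C_c^\infty(\R)$. A Schr\"odinger operator that is bounded below on $C_c^\infty(\R)$ is essentially self-adjoint (the Povzner--Wienholtz theorem, see \cite{CG}). By Proposition \ref{iso}, $L(b)$ has negative spectrum, a contradiction.

Finally, let $u_0$ be bounded. For real $f\in C_c^\infty(\R)$,
\[
\langle L_0f,f\rangle=\int\big(f'^2-2u_0ff'-\tfrac14f^2\big)dx\ge-\big(\|u_0\|_\infty^2+\tfrac14\big)\|f\|^2 ,
\]
so $L_0$ is essentially self-adjoint. For $f(x)=f_1(x/\ell)$ with $f_1\neq0$, the integral is $-\frac\ell4\|f_1\|^2+O(1)$, which is negative for large $\ell$.
\end{proof}

\section{Motion of curves and the Kairat-I equation}

We now apply the gauge transformation of \cite{MMMN} to the global solutions. Let $G$ be a real unimodular solution of (\ref{lax}) at $z=-\frac14$. At this point
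\begin{equation}
U=E\tp+u_xE,\qquad V=-u_{xt}\sigma_3+2u_tU-u_{xxt}E. \label{lax0}
\end{equation}
We use the star-shaped plane curves of Pinkall \cite{Pinkall}.

\begin{corollary}
Let $\Gamma_0:\R\to\R^2$ be any smooth curve with $\det(\Gamma_0,\Gamma_0')=1$. There are a complete causal solution $u$ and a motion $\Gamma$, defined on all of $\R^2$, such that $\Gamma(\cdot,0)=\Gamma_0$ and
\begin{equation}
\det(\Gamma,\Gamma_x)=1,\qquad \Gamma_{xx}=u_x\Gamma,\qquad \Gamma_t=2u_t\Gamma_x-u_{xt}\Gamma. \label{curve}
\end{equation}
If $G$ has rows $\Gamma\tp,\Gamma_x\tp$, then $S=G^{-1}\sigma_3G$ solves on $\R^2$ the matrix Kairat-I equation, written with its denominator cleared:
\begin{gather}
u_{xxt}\big(S_{xt}-2(4u_xu_t-u_{xxt})S-u_{xt}[S,S_x]\big)=u_{xt}(2u_tS_x-S_t), \label{K1}\\
u_x=-\tfrac18\tr S_x^2 . \label{K1b}
\end{gather}
\end{corollary}

\begin{proof}
Differentiating $\det(\Gamma_0,\Gamma_0')=1$ gives $\Gamma_0''=\kappa\Gamma_0$ with $\kappa$ smooth. Choose $u_0$ with $u_0'=\kappa$ and apply Theorem \ref{main}. Let $G(0,0)$ have rows $\Gamma_0(0)\tp,\Gamma_0'(0)\tp$. By (\ref{lax0}), the first row of $G$ satisfies (\ref{curve}).

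Put $W=[\sigma_3,U]=2(E\tp-u_xE)$. Then $GS_xG^{-1}=W$, which gives (\ref{K1b}). Moreover,
\begin{gather*}
GS_tG^{-1}=[\sigma_3,V]=2u_tW+2u_{xxt}E,\\
GS_{xt}G^{-1}=W_t+[W,V]=-2u_{xt}E+u_{xt}[\sigma_3,W]+2(4u_xu_t-u_{xxt})\sigma_3 .
\end{gather*}
Both sides of (\ref{K1}) therefore equal $-2u_{xt}u_{xxt}G^{-1}EG$.
\end{proof}

\section{Wave solutions}

\subsection{Solutions of rank one}

Let $P=ee\tp$ with a constant vector $e$, and put $\psi=e\tp\gamma_0$. Since $e\tp Je=0$, we have $e\tp k=\psi$ and $F=t\psi(x)\psi(y)$. Theorem \ref{general} reduces to
\begin{equation}
u=u_0-2\partial_x\ln\Big(1-t\int_0^x\psi^2dy\Big),\qquad L_0\psi=0, \label{rank1}
\end{equation}
which is the classical double commutation formula \cite{GT}. For $u_0=0$ and $\psi=\cos(x/2)$ we get $\tau=1-t(x+\sin x)/2$, which has a real zero for every $t\ne0$. This agrees with Theorem \ref{monotone}: the only nondecreasing solutions on a strip with $u_0=0$ are $u=\sigma(t)$.

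\subsection{A train of solitons}

For $u_0=5x/4$ we have $L_0=-\partial_x^2+1$. With $\psi=\sqrt2e^{-x}$, formula (\ref{rank1}) gives
\begin{equation}
u=\frac{5x}4+\frac{4te^{-2x}}{1-t+te^{-2x}},\qquad 0\le t\le1 .
\end{equation}
This is a kink centred at $\frac12\ln\frac t{1-t}$. It crosses the whole line and leaves the profile $u_0+4$. Continuing by $u(x,t+1)=u(x,t)+4$, we obtain the complete causal solution of Theorem \ref{main}, up to a change of time.

The function $u_0+t$ is a different nondecreasing solution, and it is not causal. So the assumption of negative spectrum in Theorem \ref{monotone} cannot be dropped. For $0<t<1$ the operator $L(t)$ has the eigenvalue $0$, so this point must be excluded in Proposition \ref{iso}.

\subsection{Localized profiles with reflection}

Let $u_0'\in L^1(\R)$. The solution of $L_0f=0$ with $f\sim e^{ix/2}$ at $+\infty$ behaves like $Ae^{ix/2}+Be^{-ix/2}$ at $-\infty$, where $|A|^2=1+|B|^2$. Suppose that $B\ne0$. Then every solution with $u_x\in C(I';L^1)$ and $u_{xt}\to0$ as $x\to\pm\infty$ is independent of time.

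Indeed, $B(t)$ is continuous, and Lemma \ref{evol} gives $u_t=c_1|f|^2+\operatorname{Re}(c_2f^2)$ at each time. The condition at $+\infty$ forces $c_2=0$, and the condition at $-\infty$ forces $c_1A\bar B=0$. So $u=u_0$ on the component of $\{t:B(t)\neq0\}$ containing $0$. There $B$ is constant, so this component is all of $I'$.

Such profiles therefore have no nontrivial evolution in the localized class. Theorems \ref{main} and \ref{monotone} apply to them and give a complete solution, unique up to a change of time among nondecreasing solutions.

\section{Conclusion}

We have given a determinant formula for all solutions of the Kairat-II equation, with an exact criterion for the absence of singularities. We have also shown that every smooth profile on the line has a complete causal solution. Essential self-adjointness of the Lax operator is necessary and sufficient for its uniqueness, and it implies continuous dependence on the data. These solutions produce global motions of star-shaped curves and global solutions of the Kairat-I equation.

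Two questions are left open. For noncausal solutions we have the criterion $\tau\ne0$, but no spectral classification. We have also not determined the behaviour of the global solutions as $x\to\pm\infty$ at times $t\neq0$.

\end{document}
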